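\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cl}{cl}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\cat}{{}^{\frown}}

\begin{document}
\title[Implications between Whitehead properties]{The provable implications between Whitehead properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a countable abelian group $N$ and an arbitrary abelian group $M$, we determine when $\Ext(A,N)=0$ implies $\Ext(A,M)=0$ in every generic extension: this happens only when elementary homological algebra proves the implication. There is a single model of ZFC in which every other such implication between countable groups fails. We also find the exact range of Huber's theorem on reflexivity, and give an application to singular cohomology.
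\end{abstract}

\maketitle

\section{Introduction}

All groups in this paper are abelian. Whitehead's problem asks whether $\Ext(A,\Z)=0$ implies that $\Ext(A,M)=0$ for every $M$. Shelah \cite{Sh74} showed that this cannot be decided in ZFC, which leaves the question of what the hypothesis does imply. More generally, let us write $N\Rightarrow M$ for the statement
\[
\text{for every group }A,\text{ if }\Ext(A,N)=0\text{ then }\Ext(A,M)=0 .
\]
Conditions of this kind were introduced by Rotman \cite{R} as a common setting for the problems of Baer and Whitehead. The analogous relation in the other variable is understood in ZFC: by Eklof and Trlifaj \cite{ET}, $\Ext(N,X)=0$ implies $\Ext(M,X)=0$ for all $X$ exactly when $M$ is a summand of a transfinite extension of copies of $N$ and $\Z$. For $N\Rightarrow M$ only special cases seem to be known. Shelah \cite{Sh80} proved that $\Z\Rightarrow\Z^{(\omega)}$ can fail. Huber \cite{Hu} proved that a group of non-measurable cardinality with $\Ext(A,\Z^{(\omega)})=0$ is reflexive, and Eklof and Shelah \cite{ES1,ES2} showed that $\Z^{(\omega)}$ cannot be replaced by $\Z$ in this theorem. The case where $N=\Z$ and $M$ is the dual of a Whitehead group is studied in \cite{EFS}, and the torsion groups $M$ with $\Ext(A,M)=0$ for an $\aleph_1$-free group $A$ are studied under CH in \cite{SS}.

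We shall settle the question for all countable $N$. Call a group $H$ \emph{negligible} if $nH$ is divisible for some $n\geq1$; equivalently, $H$ is the direct sum of a bounded group and a divisible group. For a set $\N$ of groups, let $\cl(\N)$ be the class of groups which have a finite series
\[
0=M_0\subseteq M_1\subseteq\dots\subseteq M_k=M
\]
in which each factor is negligible or is a homomorphic image of a member of $\N$. We write $\cl(N)$ for $\cl(\{N\})$.

\begin{theorem}\label{main}
Let $N$ be a countable group and $M$ any group. The following are equivalent:

(a) $N\Rightarrow M$ holds in every generic extension of the universe;

(b) $M\in\cl(N)$, and $pM=M$ for every prime $p$ such that $pN=N$.
\end{theorem}

That (b) implies $N\Rightarrow M$ is an easy theorem of ZFC. The content of Theorem \ref{main} is that there are no further implications of this absolute kind. For countable groups, all the others can be refuted at once.

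\begin{theorem}\label{model}
It is consistent with ZFC that for all countable groups $N$ and $M$, the statement $N\Rightarrow M$ is equivalent to (b).
\end{theorem}

By contrast, under V = L we have $\Z\Rightarrow M$ for every $M$. Both theorems come from the proof of the following realization theorem.

\begin{theorem}\label{real}
Let $\N$ be any set of countable groups. There is a c.c.c.\ extension containing a non-free strongly $\aleph_1$-free group $A$ of cardinality $\aleph_1$ such that, for every countable group $M$ of the extension,
\[
\Ext(A,M)=0\quad\text{if and only if}\quad M\in\cl(\N).
\]
Moreover, every countable homomorphic image of $A$ belongs to $\cl(\N)$.
\end{theorem}

For torsion-free $A$, the groups $M$ with $\Ext(A,M)=0$ always include the negligible groups and are closed under images and extensions. So these are the only restrictions. The same construction shows that the hypothesis of Huber's theorem cannot be weakened using any countable group.

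\begin{theorem}\label{huber}
For a countable group $N$ the following are equivalent:

(a) in every generic extension, every Whitehead group $A$ of cardinality $\aleph_1$ with $\Ext(A,N)=0$ is reflexive;

(b) $\Z^{(\omega)}$ is a direct summand of $N$.

\noindent If (b) fails, a counterexample can be forced for which $\Hom(A,\Z)$ is free.
\end{theorem}

The case $N=\Z$ gives the first theorem of \cite{ES1}. Some explicit instances of Theorem \ref{main} are worked out at the end of section \ref{sthms}, and the application to cohomology is in section \ref{scoh}. We do not treat uncountable $N$, and our models do not satisfy CH.

\smallskip

The plan of the proof is that of \cite{ES1}: add a group generically, iterate the splitting posets of \cite{Sh74} with finite support, and show that each new homomorphism is accounted for by the generic splittings. The key proposition of \cite{ES1} is a counting argument which depends on the finiteness of $\Z/m\Z$, and it is not available for general $N$. We use a different kind of ladder, one step of which can carry an arbitrary element of the group, and replace the counting by a partition property which survives the iteration (Proposition \ref{rich}). We must also allow $M$ to have torsion and elements of infinite height, so that congruences do not determine a homomorphism into $M$. For this we study the group of differences between the values which a name can take, and prove that the part of it not explained by the splitting is negligible.

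\section{The basic construction}\label{sbasic}

Let $C$ be a pure subgroup of a torsion-free group $A$. A finite sequence $\bar e$ in $A$ is \emph{primitive over} $C$ if its cosets form a basis of a pure subgroup of $A/C$. Subsequences of primitive sequences are primitive. We shall often use the following elementary fact, in which $\bar e$ may be empty.
\begin{equation}\label{concat}
\parbox{0.85\textwidth}{If $C\subseteq C'$ are pure, $\bar e$ lies in $C'$ and is primitive over $C$, and $\bar f$ is primitive over $C'$, then $(\bar e,\bar f)$ is primitive over $C$.}
\end{equation}

Fix disjoint stationary sets $E$ and $T$ of countable limit ordinals.

\begin{definition}
A \emph{ladder group} on $E$ is the union $A$ of a continuous chain $(A_\alpha:\alpha<\omega_1)$ of countable groups, built as follows. The group $A_0$ is free of rank $\aleph_0$. If $\alpha\notin E$, then $A_{\alpha+1}=A_\alpha\oplus\Z x_\alpha$. If $\delta\in E$, then $A_{\delta+1}$ is obtained from $A_\delta$ by adjoining generators $z_{\delta,n}$ $(n\in\omega)$ with the relations
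\begin{equation}\label{rel}
z_{\delta,n}=(n+1)z_{\delta,n+1}+t_{\delta,n}.
\end{equation}
Here $0=\eta_\delta(0)<\eta_\delta(1)<\cdots$ are ordinals outside $E$ with supremum $\delta$, and $t_{\delta,n}$ is an element of $A_{\eta_\delta(n+1)}$ which is primitive over $A_{\eta_\delta(n)}$. We put $\bar A=A/A_0$.
\end{definition}

Notice that $A_{\delta+1}$ is the increasing union of the groups $A_{\eta_\delta(r)}\oplus\Z z_{\delta,r}$, and that $A_{\delta+1}/A_\delta\cong\mathbb Q$. In particular, $A$ is torsion-free and each $A_\alpha$ is pure in $A$.

\begin{lemma}\label{free}
If $\alpha<\beta$ and $\alpha\notin E$, then $A_\beta/A_\alpha$ is free. For $\delta\in E$ and $r\in\omega$, the element $z_{\delta,r}$ is primitive over $A_{\eta_\delta(r)}$.
\end{lemma}

\begin{proof}
We use induction on $\beta$. At a limit, pass to a cofinal $\omega$-sequence of successor ordinals. The only other case needing proof is $\beta=\delta+1$ with $\delta\in E$. Each $A_{\eta_\delta(n+1)}/A_{\eta_\delta(n)}$ has a basis containing $t_{\delta,n}$, so $A_\delta/A_{\eta_\delta(r)}$ has a basis containing all $t_{\delta,n}$ with $n\geq r$. By (\ref{rel}), if we replace these by the $z_{\delta,n}$ with $n\geq r$, we get a basis of $A_{\delta+1}/A_{\eta_\delta(r)}$. Both assertions follow.
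\end{proof}

Thus $\bar A$ is strongly $\aleph_1$-free; it is not free because $E$ is stationary (see \cite[Chap. IV]{EM}). Let $\eta\notin E$. The free group $A_{\eta+\omega+1}/A_\eta$ has infinite rank, and has a free complement in each later $A_\beta/A_\eta$. Fix representatives $X_\eta$ for a basis of it. Choosing a basis element outside the support of $y$, we see that
\begin{equation}\label{pivot}
\parbox{0.85\textwidth}{for each $y\in A$ there is $x$ in the countable set $X_\eta$ such that each of $x$ and $x+y$ is primitive over $A_\eta$.}
\end{equation}

A \emph{stem of length} $r$ is a sequence $\sigma=(\eta_0,t_0,\eta_1,\dots,t_{r-1},\eta_r)$ in which $0=\eta_0<\dots<\eta_r$ are countable ordinals outside $E$, and $t_n\in A_{\eta_{n+1}}$ is primitive over $A_{\eta_n}$. We write $\eta(\sigma)$ for $\eta_r$. If $t$ is primitive over $A_{\eta(\sigma)}$, then $\sigma\cat(t,\gamma)$ is a stem for all large $\gamma\notin E$. The \emph{ladder} at $\delta$ is the sequence $(\eta_\delta(0),t_{\delta,0},\eta_\delta(1),\dots)$. If the ladders at $\delta$ and $\varepsilon$ begin with the same stem of length $r$, then (\ref{rel}) gives
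\begin{equation}\label{diff}
z_{\delta,0}-z_{\varepsilon,0}=r!\,(t_{\delta,r}-t_{\varepsilon,r})+(r+1)!\,(z_{\delta,r+1}-z_{\varepsilon,r+1}).
\end{equation}

\begin{definition}
For $S\subseteq E$, a stem is \emph{$S$-large} if it begins the ladder at $\delta$ for stationarily many $\delta\in S$. The ladder group $A$ is \emph{generic} if for every stationary $S\subseteq E$ there is a stem all of whose extensions are $S$-large.
\end{definition}

In our posets $q\geq p$ means that $q$ is the stronger condition. We use freely the fact that every club of $\omega_1$ in a c.c.c.\ extension contains a club of the ground model.

\begin{lemma}\label{exist}
After adding $\aleph_1$ Cohen reals there is a generic ladder group on $E$.
\end{lemma}

\begin{proof}
Index the reals as $c_\delta\in{}^\omega\omega$ $(\delta\in E)$; conditions are finite partial functions from $E$ to ${}^{<\omega}\omega$. Suppose that $A_\delta$ has been defined from the reals with index below $\delta$. The stems $\sigma$ with $\eta(\sigma)<\delta$ form a tree in which each node has $\aleph_0$ immediate successors. They are denoted by formal expressions, of which we fix an enumeration in the ground model; this identifies the tree with ${}^{<\omega}\omega$. Let the ladder at $\delta$ be the branch coded by $c_\delta$. By genericity its ordinals are cofinal in $\delta$.

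Let $p$ force that $\dot S\subseteq E$ is stationary. For stationarily many $\delta$ above $\dom(p)$ there is $p_\delta\geq p$ forcing $\delta\in\dot S$. We can arrange that $\delta\in\dom(p_\delta)$ and that $p_\delta\res\delta$ decides an expression for the stem coded by $p_\delta(\delta)$. By Fodor's Lemma there is a stationary set $S_0$ on which $p_\delta\res\delta$ has a constant value $s\geq p$ and this stem is a constant $\sigma$.

We claim that $s$ forces every extension of $\sigma$ to be $\dot S$-large. Let $q\geq s$ force that $\tau$ is a stem extending $\sigma$, and let $C$ be a club of the ground model. Take $\delta\in S_0\cap C$ above everything mentioned in $q$ and $\tau$. Choose $q'\geq q$ with $\dom(q')\subseteq\delta$ which decides the code $u$ of $\tau$ at $\delta$. Then $u$ extends $p_\delta(\delta)$. The condition which agrees with $q'$ below $\delta$, with $u$ at $\delta$, and with $p_\delta$ above $\delta$ forces that $\delta\in\dot S\cap C$ and that $\tau$ begins the ladder at $\delta$.
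\end{proof}

We turn to the splitting posets. A subgroup $D$ of $A$ is \emph{admissible} if it is pure, contains $A_0$, and $D/A_0$ is finitely generated.

\begin{definition}
Let $\mathcal E:0\to N\to B\stackrel{\pi}{\to}\bar A\to0$ be exact, where $N$ is a countable subgroup of $B$. Let $Q(\mathcal E)$ be the set of homomorphisms $q:D\to B$ such that $D$ is admissible, $q$ vanishes on $A_0$, and $\pi(q(y))=y+A_0$ for all $y\in D$. It is ordered by inclusion.
\end{definition}

Every finite subset of $A$ lies in an admissible subgroup. If $D\subseteq D'$ are admissible then $D'/D$ is free, so a condition with domain $D$ extends to one with domain $D'$. Hence the union of a generic filter is a homomorphism $\varphi:A\to B$ which induces a splitting of $\mathcal E$, and the filter consists of the restrictions of $\varphi$ to admissible subgroups.

Write $Q=Q(\mathcal E)$, and let $Q^\alpha$ be the countable set of conditions with domain contained in $A_\alpha$. For $\alpha\notin E$, say that $q$ is \emph{clean at} $\alpha$ if
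\[
\dom(q)=D\oplus\langle\bar f\rangle,
\]
where $D\subseteq A_\alpha$ is admissible and $\bar f$ is primitive over $A_\alpha$. In that case $q\res\alpha$ denotes the restriction of $q$ to $D$. By Lemma \ref{free}, every admissible subgroup is contained in a subgroup of this form. By (\ref{concat}),
\begin{equation}\label{clean}
\text{if $q$ is clean at $\alpha$ and $q\res\alpha\leq s\in Q^\alpha$, then $s$ and $q$ are compatible;}
\end{equation}
indeed they have a common extension with domain $\dom(s)\oplus\langle\bar f\rangle$. Two members of $Q^\alpha$ which are compatible in $Q$ are compatible in $Q^\alpha$, by restriction. So $Q^\alpha$ is a complete subposet of $Q$ for every $\alpha\notin E$.

Say that a poset $Q$ is \emph{layered on} $X\subseteq\omega_1$ if it is the union of a continuous chain $(Q^\alpha:\alpha<\omega_1)$ of countable subposets, and $Q^\alpha$ is a complete subposet of $Q$ for all but countably many $\alpha\in X$. Thus $Q(\mathcal E)$ is layered on $\omega_1\setminus E$, and the poset of Lemma \ref{exist} is layered on $\omega_1$. Recall that a \emph{reduction} of $p$ to a subposet is a member $s$ of it, all of whose extensions in the subposet are compatible with $p$.

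A poset which is layered on $T$ is c.c.c. For given conditions $p_\alpha$ $(\alpha\in T)$, take reductions $s_\alpha\in Q^\alpha$ and common extensions $p'_\alpha$ of $p_\alpha$ and $s_\alpha$. By Fodor's Lemma there are $\alpha<\beta$ with $s_\alpha=s_\beta$ and $p'_\alpha\in Q^\beta$, and then $p_\alpha$ and $p_\beta$ are compatible.

\begin{definition}
Let $\N$ be a set of countable groups. An \emph{$(A,\N)$-iteration} is a finite support iteration $\langle P_i,\dot Q_i:i<\lambda\rangle$ in which each $\dot Q_i$ is forced to be of one of two kinds:
\begin{itemize}
\item \emph{first kind:} $Q(\mathcal E)$ for some $\mathcal E:0\to N\to B\to\bar A\to0$ with $N\in\N$;
\item \emph{second kind:} a poset which is layered on $T\cup E$.
\end{itemize}
\end{definition}

Posets of the second kind are needed only for Theorem \ref{model}. Let $G_i$ denote the generic filter on $P_i$. By a \emph{Cohen extension} we mean a generic extension by a countable poset, possibly the trivial one. Every stationary subset of $\omega_1$ in a Cohen extension contains a stationary set of the ground model, since it is a countable union of ground model sets. Our main task is to prove:

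\begin{theorem}\label{images}
Let $A$ be a generic ladder group in $V$, and force with an $(A,\N)$-iteration of length $\lambda$. For each $\beta\leq\lambda$, in every Cohen extension of $V[G_\beta]$, all countable homomorphic images of $A$ belong to $\cl(\N)$.
\end{theorem}

The proof is by induction on $\beta$. Fix a Cohen extension $V[G_\beta][c]$, where $c$ is a Cohen real or $c=0$, and put $W_i=V[G_i][c]$ for $i\leq\beta$. By the product lemma, $W_\beta$ is a c.c.c.\ extension of $W_i$, and $W_{i+1}$ is an extension of $W_i$ by $Q_i$. Let $h:A\to M$ be a homomorphism in $W_\beta$, where the underlying set of $M$ is a subset of $\omega$. We shall prove:

\smallskip

(I) if $\beta=0$, then $h[A]$ is negligible;

(II) if $\beta$ is a limit, or $\beta$ is a successor and $Q_{\beta-1}$ is of the second kind, then there are $i<\beta$ and a negligible subgroup $U$ of $M$ such that $h^{-1}[U]$ lies in a Cohen extension of $W_i$ inside $W_\beta$;

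(III) if $\beta=i+1$ and $Q_i$ is of the first kind, with kernel $N$, then there is a subgroup $U\in\cl(N)$ of $M$ such that $h^{-1}[U]$ lies in a Cohen extension of $W_i$ inside $W_\beta$.

\smallskip

These imply Theorem \ref{images}. Indeed, suppose that $h$ is onto and $\beta>0$. A Cohen extension of $W_i$ is a Cohen extension of $V[G_i]$, so by induction $A/h^{-1}[U]$ belongs to $\cl(\N)$ there. Membership in $\cl(\N)$ is upward absolute. So both $U$ and $M/U$ belong to $\cl(\N)$ in $W_\beta$, and hence so does $M$.

In all three cases we use the observation that a group $U$ is negligible if $r!\,U=(r+1)!\,U$ for all large $r$. We prove (I) now; (II) and (III) are proved after the preliminaries in the next section.

\medskip

\noindent\textsc{Proof of (I).} The group $A$ is still generic in $W_0$. Choose a stationary $S\subseteq E$ on which $h(z_{\delta,0})$ is constant, and a stem all of whose extensions are $S$-large. For any large $r$, let $\sigma$ be an extension of it of length $r$. Given $y\in A$, (\ref{pivot}) provides $x$ and $\gamma$ such that $\sigma\cat(x+y,\gamma)$ and $\sigma\cat(x,\gamma)$ are stems. Both are $S$-large, so (\ref{diff}) gives $r!\,h(y)\in(r+1)!\,h[A]$. \qed

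\section{Preliminaries}\label{sprelim}

We begin with two facts about the iteration. The first is a standard argument, of the kind used for strongly proper posets.

\begin{lemma}\label{reals}
For $i\leq\beta$, every real of $W_\beta$ lies in a Cohen extension of $W_i$ inside $W_\beta$.
\end{lemma}

\begin{proof}
A real of $V[G_\beta][c]$ has a name which is coded by a real of $V[G_\beta]$, so by the product lemma we may assume that $c=0$. Work in $V[G_i]$ with the remainder of the iteration, which we again denote by $(P_\gamma:\gamma\leq\beta)$. All its iterands are layered on $T$. Let $X$ be a countable elementary submodel of a large $H(\theta)$ which contains the iteration and a name for the real, and such that $\alpha=X\cap\omega_1\in T$. It is enough to show that $P_\beta\cap X$ is a complete subposet of $P_\beta$. We prove by induction on $\gamma\in X$ that every $p\in P_\gamma$ has a reduction to $P_\gamma\cap X$.

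Let $p\in P_{\gamma+1}$. By the c.c.c., it is forced that $X[\dot G_\gamma]\cap\omega_1=\alpha$, and therefore that $X[\dot G_\gamma]\cap\dot Q_\gamma$ is the layer $\dot Q_\gamma^\alpha$ and is a complete subposet. So there are a name $\dot s\in X$ for a member of $\dot Q_\gamma$, and $p'\geq p\res\gamma$ which forces that $\dot s$ is a reduction of $p(\gamma)$ to that layer. If $p''$ is a reduction of $p'$, then $(p'',\dot s)$ is a reduction of $p$.

If $\gamma$ is a limit, choose $j\in X\cap\gamma$ above all points of the support of $p$ which lie below $\sup(X\cap\gamma)$. A condition in $P_\gamma\cap X$ has its support in $X$, so a reduction of $p\res j$ is a reduction of $p$.
\end{proof}

Let $W\subseteq W'$ be two of our models, and let $S\in W'$ be a stationary subset of $E$. A \emph{trace of $S$ over $W$} is a stationary set $S_0\subseteq E$ in $W$ such that $S\cap S'$ is stationary in $W'$ for every stationary $S'\subseteq S_0$ in $W$. A trace over $W$ is also a trace over any Cohen extension of $W$ inside $W'$.

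\begin{lemma}\label{trace}
Under the hypothesis of (II), every stationary $S\subseteq E$ in $W_\beta$ has a trace over $W_i$ for some $i<\beta$.
\end{lemma}

\begin{proof}
Since $S$ contains a stationary set of $V[G_\beta]$, we may assume that $c=0$. Fix a name $\dot S$. If $\beta$ has cofinality greater than $\omega_1$, then $S$ itself lies in an earlier model. If $\beta$ has cofinality $\omega$, then $S$ is a countable union of sets from earlier models, and one of these is stationary.

Suppose that $(\beta_\nu:\nu<\omega_1)$ is increasing, continuous and cofinal in $\beta$. For each $\delta\in S$ choose a member of $G_\beta$ forcing $\delta\in\dot S$. By Fodor's Lemma there is $i<\beta$ such that, for stationarily many $\delta$, its support misses $[i,\beta_\delta)$. Let $S_0\in W_i$ be the set of all $\delta\in E$ for which some $p_\delta$ forces $\delta\in\dot S$, satisfies $p_\delta\res i\in G_i$, and has support missing $[i,\beta_\delta)$. Then $S_0$ is stationary, and each member of $P_\beta/G_i$ is compatible in that poset with all but countably many of the $p_\delta$. So by genericity $S$ meets $S'\cap C$ whenever $S'\subseteq S_0$ is stationary, $C$ is club, and both are in $W_i$. Thus $S_0$ is a trace.

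Finally, let $\beta=i+1$, where $Q=Q_i$ is layered on $E$ and has generic filter $G$. For all large $\delta\in S$, some member of $G$ forces $\delta\in\dot S$, and it has a reduction to $Q^\delta$ which lies in $G$. By Fodor's Lemma, a single $s\in G$ serves for stationarily many $\delta$. Let $S_0\in W_i$ consist of those $\delta\in E$ for which $s$ is a reduction to $Q^\delta$ of some $p_\delta$ forcing $\delta\in\dot S$. Each extension of $s$ is compatible with all but countably many of the $p_\delta$, and we conclude as before.
\end{proof}

The splitting posets need not preserve the genericity of $A$. What they do preserve is the following weaker property.

\begin{definition}
A stationary set $S\subseteq E$ is \emph{$r$-rich} if for every family $((y_j,\gamma_j):j\in I)$, where $I\subseteq\omega_1$ is uncountable, $y_j\in A$ and $\gamma_j<\omega_1$, there are a stem $\sigma$ of length $r$ and an element $x$ primitive over $A_{\eta(\sigma)}$ such that, for uncountably many $j\in I$,
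\[
\sigma\cat(x+y_j,\gamma)\text{ is an $S$-large stem for some }\gamma\geq\gamma_j .
\]
The group $A$ is \emph{rich} if every stationary $S\subseteq E$ is $r$-rich for all but finitely many $r$.
\end{definition}

\begin{proposition}\label{rich}
$A$ is rich in $W_i$ for every $i\leq\beta$.
\end{proposition}

For the proof we need one more way of amalgamating conditions in $Q=Q(\mathcal E)$. For $\delta\in E$, say that $p$ is \emph{$(\delta,r)$-standard} if
\[
\dom(p)=D\oplus\Z z_{\delta,r}\oplus\langle\bar e\rangle,
\]
where $D\subseteq A_{\eta_\delta(r)}$ is admissible and $\bar e$ is primitive over $A_{\delta+1}$. By Lemma \ref{free} and (\ref{concat}), such a subgroup is admissible and $p$ is clean at $\eta_\delta(r)$. Every admissible subgroup is contained in one of this form for some $r$: first make it clean at $\delta+1$. A $(\delta,r)$-standard condition has a $(\delta,r')$-standard extension for each $r'\geq r$.

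\begin{lemma}\label{amalg}
Let $p$ be $(\delta,r)$-standard and let $q$ be clean at $\alpha$, where
\[
\eta=\eta_\delta(r)\leq\alpha\leq\gamma=\eta_\delta(r+1).
\]
Suppose that $q\res\alpha\leq p\res\eta$ and $q\in Q^\gamma$. Suppose also that $t_{\delta,r}=x+y$, where $y\in\dom(q)$ and $x\in A_\alpha$ is primitive over $A_\eta$. Then $p$ and $q$ are compatible.
\end{lemma}

\begin{proof}
Write $\dom(p)$ as above, and $\dom(q)=\dom(q\res\alpha)\oplus\langle\bar f\rangle$. By (\ref{concat}), the sequence $(x,\bar f,z_{\delta,r+1},\bar e)$ is primitive over $A_\eta$. Since $y\in A_\eta+\langle\bar f\rangle$, relation (\ref{rel}) shows that $z_{\delta,r}\equiv x$ modulo $A_\eta+\langle\bar f,z_{\delta,r+1}\rangle$. So we may replace $x$ by $z_{\delta,r}$ in this sequence. In particular $(z_{\delta,r},\bar f,\bar e)$ is primitive over $A_\eta$. Hence $D\oplus\langle z_{\delta,r},\bar f,\bar e\rangle$ is admissible, and $p$ and $q$ together define a condition on it.
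\end{proof}

\noindent\textsc{Proof of Proposition \ref{rich}.} We use the following well-known property of c.c.c.\ posets.

\begin{quote}
$(\dag)$ Given conditions $p_\alpha$ indexed by an uncountable (resp.\ stationary) subset of $\omega_1$, some condition forces that $p_\alpha$ is in the generic filter for uncountably (resp.\ stationarily) many $\alpha$.
\end{quote}

In $W_0$ the group $A$ is generic. It is therefore rich, because in (\ref{pivot}) a single $x$ serves for uncountably many of the $y_j$.

Next, an $r$-rich set $S_0$ remains $r$-rich in any c.c.c.\ extension. For suppose that $p$ forces a certain name to be a family as in the definition. For each $\alpha<\omega_1$, choose $p_\alpha\geq p$ which decides an index $j\geq\alpha$ of the family together with $y_j$ and $\gamma_j$. Apply $r$-richness to the decided values, and then apply $(\dag)$ to the $p_\alpha$ for the uncountably many $\alpha$ obtained.

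If $S_0$ is a trace of $S$, then every $S_0$-large stem is $S$-large. So Lemma \ref{trace}, applied at each stage, carries the induction through limits and posets of the second kind. It remains to show that if $A$ is rich in $W$ and $G$ is generic over $W$ for $Q=Q(\mathcal E)$, then $A$ is rich in $W[G]$.

Suppose not. Let $S$, with name $\dot S$, be a stationary set which fails to be $r$-rich for all $r$ in an infinite set $J$. For each $r\in J$, fix a name for a family, and a condition $g_r\in G$ forcing that this family shows $\dot S$ not to be $r$-rich. For each $\alpha\in T$ there is a condition $q\in G$ such that
\begin{quote}
$q\geq g_r$ is clean at $\alpha$; $q$ decides an index $j\geq\alpha$ of the family, together with $y_j$ and $\gamma_j$; and $y_j\in\dom(q)$.
\end{quote}
By Fodor's Lemma, $q\res\alpha$ is a fixed $s_r\in G$ for stationarily many $\alpha$. So \emph{in $W$} we can choose such conditions $q^r_\alpha\in Q$, for $\alpha$ in an uncountable set $I_r\subseteq T$, all with $q^r_\alpha\res\alpha=s_r$. Let $y^r_\alpha$ be the decided element. Let $\gamma^r_\alpha\geq\alpha$ be at least the decided ordinal, and so large that $q^r_\alpha\in Q^{\gamma^r_\alpha}$.

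Choose $\alpha_0$ such that $s_r\in Q^{\alpha_0}$ for all $r\in J$. For each $\delta\in S$ above $\alpha_0$, there are $k$ with $\eta_\delta(k)\geq\alpha_0$ and a $(\delta,k)$-standard member of $G$ which forces $\delta\in\dot S$. Using Fodor's Lemma again, we obtain $k\in\omega$ and $p^*\in G$, and then \emph{in $W$} a stationary set $S_0\subseteq E$ and conditions $p_\delta$ $(\delta\in S_0)$, such that
\[
p_\delta\text{ is $(\delta,k)$-standard},\quad \eta_\delta(k)\geq\alpha_0,\quad p_\delta\res\eta_\delta(k)=p^*,\quad p_\delta\Vdash\delta\in\dot S .
\]
Since $A$ is rich in $W$, there is $r\in J$ with $r\geq k$ such that $S_0$ is $r$-rich in $W$. Fix this $r$, drop it as a superscript, and work in $W$.

Apply $r$-richness to $((y_\alpha,\gamma_\alpha):\alpha\in I_r)$, obtaining $\sigma$, $x$, and an uncountable set $I\subseteq I_r$. We may assume that $\eta(\sigma)\leq\alpha$ and $x\in A_\alpha$ for all $\alpha\in I$. For $\alpha\in I$ there is a stem $\tau_\alpha=\sigma\cat(x+y_\alpha,\gamma)$, with $\gamma\geq\gamma_\alpha$, which begins the ladder at $\delta$ for all $\delta$ in a stationary set $S^\alpha\subseteq S_0$.

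Let $\alpha\in I$ and $\delta\in S^\alpha$. The conditions $p^*$ and $s_r$ are compatible members of $Q^{\eta_\delta(k)}$. By (\ref{clean}), $p_\delta$ and $s_r$ have a $(\delta,k)$-standard common extension, and hence a $(\delta,r)$-standard one. Lemma \ref{amalg} now shows that $p_\delta$ and $q_\alpha$ are compatible. By $(\dag)$, for each $\alpha\in I$ there is a condition which forces that $q_\alpha\in\dot G$ and that $\tau_\alpha$ is $\dot S$-large. By $(\dag)$ once more, some condition forces this for uncountably many $\alpha\in I$. That condition also forces $g_r\in\dot G$, which contradicts the choice of $g_r$. \qed

\section{Proof of (II)}

In $W_\beta$, choose a stationary set $S\subseteq E$ on which $h(z_{\delta,0})$ is constant. By Lemma \ref{trace} it has a trace $S_0$ over some $W_i$ with $i<\beta$. By Proposition \ref{rich} there is $r_0$ such that $S_0$ is $r$-rich in $W_i$ for all $r\geq r_0$.

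Work for the moment in $W_i$. For $r\geq r_0$, let $Z_r$ be the subgroup of $A$ generated by all differences $t-t'$ such that $\sigma\cat(t,\gamma)$ and $\sigma\cat(t',\gamma')$ are $S_0$-large for some $\gamma,\gamma'$ and some stem $\sigma$ of length $r$. By $r$-richness, every uncountable subset of $A$ has two members which are congruent modulo $Z_r$. So $A/Z_r$ is countable. Fix a countable $Y\subseteq A$ such that $Y+Z_r=A$ for all $r\geq r_0$.

By Lemma \ref{reals} there is a Cohen extension $W\subseteq W_\beta$ of $W_i$ which contains $M$ and $h\res Y$. The model $W_\beta$ is a generic extension of $W$. For this extension, choose names $\dot h,\dot S$ and a condition $p$ in the generic filter which forces the following: $\dot h:A\to M$ is a homomorphism extending $h\res Y$; $\dot h(z_{\delta,0})$ is constant on $\dot S$; and $S_0$ is a trace of $\dot S$ over $W$. In $W$, let $U$ be the subgroup of $M$ generated by all $v-v'$ for which there are $y\in A$ and $q,q'\geq p$ with
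\begin{equation}\label{two}
q\Vdash\dot h(y)=v\quad\text{and}\quad q'\Vdash\dot h(y)=v' .
\end{equation}
The coset $h(y)+U$ can be computed in $W$ from any extension of $p$ which decides $\dot h(y)$. Thus $h^{-1}[U]\in W$, and it remains to prove that $r!\,U\subseteq(r+1)!\,U$ for $r\geq r_0$.

Assume (\ref{two}). Write $y=y_0+\sum_{\ell<m}(t_\ell-t'_\ell)$, where $y_0\in Y$ and each $t_\ell-t'_\ell$ is one of the given generators of $Z_r$. This involves finitely many $S_0$-large stems. Let $\tau$ be one of them. Since $S_0$ is forced to be a trace, the set of $\delta\in S_0$ such that $q\Vdash\delta\notin\dot S$ is non-stationary, and likewise for $q'$. So there is $\delta\in S_0$ whose ladder begins with $\tau$, and such that both $q$ and $q'$ have extensions forcing $\delta\in\dot S$. Replace $q$ and $q'$ by these extensions, and treat the remaining stems in the same way. At the end, (\ref{diff}) gives a single element $w\in A$ such that both $q$ and $q'$ force
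\[
r!\,\dot h(y)=r!\,h(y_0)+(r+1)!\,\dot h(w).
\]
Extend them to conditions which force $\dot h(w)=u$ and $\dot h(w)=u'$ respectively. Then $u-u'\in U$ and $r!\,(v-v')=(r+1)!\,(u-u')$. This proves (II). \qed

\section{Proof of (III)}\label{sthree}

Write $W=W_i$, $Q=Q_i=Q(\mathcal E)$ and $W_\beta=W[G]$. Let $\varphi=\bigcup G$ and $G^\alpha=G\cap Q^\alpha$. For $\alpha\in T$, the model $W[G^\alpha]$ is a Cohen extension of $W$. Let $Q/G^\alpha$ be the set of conditions which are compatible with every member of $G^\alpha$. A member of $Q/G^\alpha$ can be extended, within $Q/G^\alpha$, into any dense subset of $Q$ which lies in $W$. By (\ref{clean}), a condition $q$ which is clean at $\alpha$ belongs to $Q/G^\alpha$ exactly when $q\res\alpha\in G$.

By the c.c.c., there is $\alpha_1\in T$ such that $M$ has a $Q^{\alpha_1}$-name $\dot M$, and some member of $G^{\alpha_1}$ forces that a given name $\dot h$ for $h$ is a homomorphism from $A$ to $\dot M$. For $\alpha\in T$ with $\alpha\geq\alpha_1$, let $\Gamma_\alpha\subseteq N\oplus M$ be the set of all pairs
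\[
(q(y)-q'(y),\ v-v')
\]
such that $q,q'\in Q/G^\alpha$, $y\in\dom(q)\cap\dom(q')$, $q\Vdash\dot h(y)=v$ and $q'\Vdash\dot h(y)=v'$. Then $\Gamma_\alpha\in W[G^\alpha]$. These countable sets decrease as $\alpha$ increases, so they have a constant value $\Gamma$ from some $\alpha_2\in T$ on. We claim:

\begin{quote}
(III.1) $\Gamma$ is a subgroup of $N\oplus M$, and it projects onto $N$.
\end{quote}

\begin{quote}
(III.2) $U_0=\{u\in M:(0,u)\in\Gamma\}$ is negligible.
\end{quote}

These imply (III). For let $U$ be the projection of $\Gamma$ to $M$. By (III.1), $\Gamma$ induces a homomorphism of $N$ onto $U/U_0$, so $U\in\cl(N)$ by (III.2). The coset $h(y)+U$ can be computed from any member of $Q/G^{\alpha_2}$ which decides $\dot h(y)$, so $h^{-1}[U]\in W[G^{\alpha_2}]$.

\smallskip

To prove the claims we first put the witnesses in a convenient form. Let $(\nu,u)\in\Gamma$, and let $\alpha\in T$ with $\alpha\geq\alpha_2$. Extending the conditions $q,q'$ in the definition of $\Gamma_\alpha$, we can make them clean at $\alpha$ with the same domain. Then $q\res\alpha=q'\res\alpha$, since both are restrictions of $\varphi$. We call such a triple $(q,q',y)$ an \emph{$\alpha$-witness} for $(\nu,u)$, and call $q\res\alpha$ its \emph{root}.

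\begin{quote}
(III.3) For each $(\nu,u)\in\Gamma$ there is $s\in G$ such that, for uncountably many $\alpha\in T$, there is an $\alpha$-witness $(q_\alpha,q'_\alpha,y_\alpha)$ for $(\nu,u)$ with root $s$ and with $q_\alpha\in G$.
\end{quote}

Indeed, by Fodor's Lemma the root $s$ and the two forced values $v,v'\in\omega$ can be taken constant for uncountably many $\alpha$. Once $s,\nu,v,v'$ are fixed, the remaining requirements on a witness can be stated in $W$. So we can choose an uncountable family of such witnesses in $W$. By (\ref{clean}), each extension of $s$ is compatible with all but countably many of the $q_\alpha$. Hence uncountably many of them are in $G$.

\medskip

\noindent\textsc{Proof of (III.1).} Since $x_\alpha$ is primitive over $A_\alpha$, a member of $Q/G^\alpha$ can take any value in $\varphi(x_\alpha)+N$ at $x_\alpha$. So $\Gamma$ projects onto $N$. It is clearly closed under negation. Given two members of $\Gamma$, use (III.3) to choose an $\alpha$-witness $(q_1,q'_1,y_1)$ for the first and an $\alpha'$-witness $(q_2,q'_2,y_2)$ for the second, where $\alpha_2\leq\alpha<\alpha'$, both roots are in $G^\alpha$, and $q_1\in Q^{\alpha'}$. By (\ref{concat}), $q_1$ and $q_2$ have a common extension which is clean at $\alpha$ and whose restriction to $\alpha$ is in $G$. So do $q'_1$ and $q'_2$. These two conditions and the element $y_1+y_2$ show that the sum is in $\Gamma_\alpha=\Gamma$. \qed

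\medskip

\noindent\textsc{Proof of (III.2).} Work in $W[G]$. For each $\delta\in E$, choose $p_\delta\in G$ which decides $\dot h(z_{\delta,0})$ and is $(\delta,k)$-standard for some $k$. There is a stationary set $S$ on which both $k$ and the decided value are constant. For $\delta\in S$ write
\[
\dom(p_\delta)=D_\delta\oplus\Z z_{\delta,k}\oplus\langle\bar e_\delta\rangle
\]
as in the definition. By Proposition \ref{rich}, it suffices to show that $r!\,U_0\subseteq(r+1)!\,U_0$ whenever $r\geq k$ and $S$ is $r$-rich.

Let $u\in U_0$, and take $s$ and $(q_\alpha,q'_\alpha,y_\alpha)$ as in (III.3) for the pair $(0,u)$. Thus $q_\alpha(y_\alpha)=q'_\alpha(y_\alpha)$. Write $\dom(q_\alpha)=\dom(s)\oplus\langle\bar f_\alpha\rangle$, and choose $\gamma_\alpha\geq\alpha$ with $q_\alpha\in Q^{\gamma_\alpha}$. Apply $r$-richness to the pairs $(y_\alpha,\gamma_\alpha)$, obtaining $\sigma$, $x$, and an uncountable set of indices. Choose one of these indices $\alpha$ so large that $\alpha\geq\alpha_2$, $\alpha\geq\eta(\sigma)$ and $x\in A_\alpha$. Choose $\delta\in S$ whose ladder begins with $\sigma$ and satisfies
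\[
t_{\delta,r}=x+y_\alpha,\qquad\eta_\delta(r+1)\geq\gamma_\alpha .
\]
Then choose another of these indices $\mu>\delta$ such that $\bar e_\delta$ lies in $A_\mu$, and $\varepsilon\in S$ whose ladder begins with $\sigma$ and satisfies
\[
t_{\varepsilon,r}=x+y_\mu,\qquad\eta_\varepsilon(r+1)\geq\gamma_\mu .
\]
By Lemma \ref{free} and repeated use of (\ref{concat}), the sequence
\[
\bar b=(\bar f_\alpha,\ z_{\delta,r+1},\ \bar e_\delta,\ \bar f_\mu,\ z_{\varepsilon,r+1},\ \bar e_\varepsilon)
\]
is primitive over $A_\alpha$. Define a homomorphism $\theta:A_\alpha\oplus\langle\bar b\rangle\to N$ by letting it agree with $q'_\alpha-q_\alpha$ on $\bar f_\alpha$, and vanish on $A_\alpha$ and on the other terms of $\bar b$.

Then $\theta=q'_\alpha-q_\alpha$ on all of $\dom(q_\alpha)$, so $\theta(y_\alpha)=0$. Also $\theta$ vanishes on $\dom(q_\mu)$, so $\theta(y_\mu)=0$. The element $x$ and the group elements occurring in $\sigma$ lie in $A_\alpha$. It now follows from (\ref{rel}), by downward induction on $n$, that $z_{\delta,n}$ and $z_{\varepsilon,n}$ lie in the kernel of $\theta$ for all $n\leq r+1$. As $D_\delta$ and $D_\varepsilon$ are contained in $A_{\eta(\sigma)}$, the kernel contains $\dom(p_\delta)$ and $\dom(p_\varepsilon)$.

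Choose an admissible $D\subseteq A_\alpha$ such that $D'=D\oplus\langle\bar b\rangle$ contains the domains of $q_\alpha$, $q_\mu$, $p_\delta$ and $p_\varepsilon$. Put
\[
g=\varphi\res D',\qquad g'=g+\theta\res D' .
\]
These are conditions which are clean at $\alpha$ and belong to $Q/G^\alpha$. Both extend $q_\mu$, $p_\delta$ and $p_\varepsilon$, while $g\geq q_\alpha$ and $g'\geq q'_\alpha$. They agree at $w=z_{\varepsilon,r+1}-z_{\delta,r+1}$. Since $p_\delta$ and $p_\varepsilon$ give the same value to $\dot h(z_{\delta,0})$ and $\dot h(z_{\varepsilon,0})$, (\ref{diff}) shows that both $g$ and $g'$ force, over $W[G^\alpha]$,
\[
r!\,\bigl(\dot h(y_\alpha)-\dot h(y_\mu)\bigr)=(r+1)!\,\dot h(w).
\]
Extend them within $Q/G^\alpha$ to conditions which force $\dot h(w)=v$ and $\dot h(w)=v'$ respectively. Then $(0,v-v')\in\Gamma_\alpha=\Gamma$. The two conditions give the same value to $\dot h(y_\mu)$, and their values for $\dot h(y_\alpha)$ differ by $u$. Subtracting, we get
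\[
r!\,u=(r+1)!\,(v-v')\in(r+1)!\,U_0 .
\]
This proves (III.2), and with it Theorem \ref{images}. \qed

\section{Theorems \ref{main}, \ref{model} and \ref{real}}\label{sthms}

If $X$ is torsion-free, then $\Ext(X,H)=0$ for every negligible $H$ (see \cite[\S54]{F}). Since $\Ext(X,-)$ is right exact, it follows that
\begin{equation}\label{easy}
\parbox{0.85\textwidth}{if $X$ is torsion-free and $\Ext(X,N)=0$ for all $N\in\N$, then $\Ext(X,M)=0$ for all $M\in\cl(\N)$.}
\end{equation}

\noindent\textsc{Proof of Theorem \ref{real}.} We may assume that $0\in\N$. Add a generic ladder group $A$ by Lemma \ref{exist}. Then force with an $(A,\N)$-iteration of length $(2^{\aleph_1})^+$ consisting of posets of the first kind. By the usual bookkeeping we can arrange that every exact sequence $0\to N\to B\to\bar A\to0$ of the final model with $N\in\N$ is treated, up to isomorphism, at some stage. We show that $\bar A$ is the required group.

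By (\ref{easy}), $\Ext(\bar A,M)=0$ for $M\in\cl(\N)$. By Theorem \ref{images}, the countable images of $A$, and so of $\bar A$, are in $\cl(\N)$. Finally, let $M$ be countable with $\Ext(\bar A,M)=0$. The sequence
\[
\Hom(A,M)\to\Hom(A_0,M)\to\Ext(\bar A,M)=0
\]
is exact, and $A_0$ maps onto $M$. So $M$ is an image of $A$, and $M\in\cl(\N)$. \qed

\medskip

To allow uncountable $M$ in Theorem \ref{main} we need a lemma.

\begin{lemma}\label{unc}
Let $M$ be a group in $V$ such that $n!\,M/(n+1)!\,M$ is uncountable for all $n$ in an infinite set $J$. If $A$ is a ladder group in a c.c.c.\ extension of $V$ which contains a new real, then $\Ext(\bar A,M)\neq0$ in that extension.
\end{lemma}

\begin{proof}
For $n\in J$, the bounded group $M/(n+1)!\,M$ is a direct sum of cyclic groups, uncountably many of which are not annihilated by $n!$. In $V$, let $\chi_{n,\delta}$ $(\delta<\omega_1)$ be the projections of $M$ onto distinct such summands, and choose $m_{n,\delta}\in M$ with $\chi_{n,\delta}(n!\,m_{n,\delta})\neq0$. For fixed $n$, each element of $M$ is killed by all but finitely many of the $\chi_{n,\delta}$.

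In the extension, let $d\subseteq J$ be a set which is not in $V$. Let $F$ be free on the symbols $x_\alpha$ and $z_{\delta,n}$, and let $F_\delta$ be generated by those with ordinal index below $\delta$. Represent $t_{\delta,n}+A_0$ by $t'_{\delta,n}\in F_\delta$. The elements
\[
w_{\delta,n}=z_{\delta,n}-(n+1)z_{\delta,n+1}-t'_{\delta,n}
\]
form a basis of the kernel of $F\to\bar A$. If $\Ext(\bar A,M)=0$, there is a homomorphism $f:F\to M$ such that $f(w_{\delta,n})$ is $m_{n,\delta}$ for $n\in d$ and is $0$ otherwise. For a club of $\delta$, all the $\chi_{n,\delta}$ vanish on $f[F_\delta]$; take such a $\delta$ in $E$. Since
\[
z_{\delta,0}=\sum_{k\leq n}k!\,(w_{\delta,k}+t'_{\delta,k})+(n+1)!\,z_{\delta,n+1},
\]
we find that for $n\in J$,
\[
n\in d\iff\chi_{n,\delta}\Bigl(f(z_{\delta,0})-\sum_{k\in d,\ k<n}k!\,m_{k,\delta}\Bigr)\neq0 .
\]
This defines $d$ by recursion from $\delta$ and the element $f(z_{\delta,0})$ of $M$. So $d\in V$, a contradiction.
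\end{proof}

\noindent\textsc{Proof of Theorem \ref{main}.} Condition (b) persists in generic extensions, so for one direction it is enough to derive $N\Rightarrow M$ from (b). Suppose that $\Ext(X,N)=0$, and let $X'$ be the torsion subgroup of $X$. If $X$ has an element of prime order $p$, then $N/pN\cong\Ext(\Z/p\Z,N)=0$, and so $\Ext(\Z/p\Z,M)=0$. The group $X'$ is the union of a continuous chain whose factors are groups $\Z/p\Z$ for such primes. So $\Ext(X',M)=0$ by Eklof's Lemma (see \cite[Lemma 1]{ET}). Write $N$ as the sum of a divisible group and a reduced group $N'$. For each of these primes $N'$ is $p$-divisible and hence has no $p$-torsion. So $\Hom(X',N')=0$, and the exact sequence
\[
\Hom(X',N')\to\Ext(X/X',N')\to\Ext(X,N')
\]
shows that $\Ext(X/X',N)=0$. By (\ref{easy}), $\Ext(X/X',M)=0$. Therefore $\Ext(X,M)=0$.

Now assume (a). Testing with $\Z/p\Z$ shows that $pN=N$ implies $pM=M$. Apply Lemma \ref{unc} to the extension constructed in the proof of Theorem \ref{real} for $\N=\{N\}$. It shows that $n!\,M/(n+1)!\,M$ is countable for all large $n$. Next, if we first make $M$ countable by forcing and then apply Theorem \ref{real}, we obtain by (a) a generic extension in which $M\in\cl(N)$.

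Let $Y$ be a countable elementary submodel of a large $H(\theta)$ containing $M$, $N$ and this two-step forcing. A suitable generic extension of the transitive collapse of $Y$ exists in $V$, and it contains a series which shows that $M\cap Y\in\cl(N)$. For all large $n$, $Y$ contains representatives for all of $n!\,M/(n+1)!\,M$. So $H=M/(M\cap Y)$ satisfies $n!\,H=(n+1)!\,H$ for all large $n$, and is negligible. Hence $M\in\cl(N)$. \qed

\medskip

\noindent\textsc{Proof of Theorem \ref{model}.} Start with V = L. If $(d_\delta:\delta\in E)$ is a $\diamondsuit(E)$-sequence, then the sets $\{\delta\in E:X\cap\delta=d_\delta\}$, for $X\subseteq\omega_1$, are stationary and have countable pairwise intersections. List them as $E_i$ $(i<\omega_2)$. Define a finite support iteration of length $\omega_2$ as follows. At an even stage $i$, select a countable group $N_i\in V[G_i]$ and add a generic ladder group $A^i$ on $E_i$. At an odd stage, force with $Q(\mathcal E)$ for some $\mathcal E:0\to N_j\to B\to\bar A^j\to0$, where $j$ is an earlier even stage. The iterands are c.c.c.\ and of size $\aleph_1$. So we can arrange that, up to isomorphism, every countable group of the final model is some $N_i$ and every such sequence is treated.

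Fix an even $i$. A splitting poset for $\bar A^j$ with $j\neq i$ is layered on $\omega_1\setminus E_j$, and hence on $T\cup E_i$. The poset adding $\aleph_1$ Cohen reals is also layered on $T\cup E_i$. So the part of the iteration after stage $i$ is an $(A^i,\{N_i\})$-iteration over $V[G_{i+1}]$. As in the proof of Theorem \ref{real}, a countable group $M$ of the final model satisfies $\Ext(\bar A^i,M)=0$ exactly when $M\in\cl(N_i)$. Thus if (b) fails for $N_i$ and $M$, then $N_i\Rightarrow M$ is refuted by $\bar A^i$ or by some $\Z/p\Z$. \qed

\medskip

Here are two instances of Theorem \ref{main}. The first answers the question with which we began.

\begin{corollary}\label{test}
For any group $M$, the statement that $\Ext(A,M)=0$ for all Whitehead groups $A$ holds in every generic extension if and only if $M$ has a finitely generated subgroup with negligible quotient.
\end{corollary}

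\begin{proof}
We must check that the groups described are closed under extensions. By lifting generators, this reduces to showing that $H$ is negligible when $H'$ and $H/H'$ are. After splitting off the divisible part of $H'$ we have $kH'=0$ for some $k\geq 1$. If $n(H/H')$ is divisible, then so is its image $knH$.
\end{proof}

For a function $\chi$ from the primes to $\omega$, let $\Z_\chi$ be the subgroup of $\mathbb Q$ generated by the numbers $p^{-\chi(p)}$.

\begin{corollary}
$\Z_\chi\Rightarrow\Z_\psi$ holds in every generic extension if and only if there is $k$ such that $\chi(p)\leq\psi(p)\leq k\chi(p)$ for all but finitely many $p$.
\end{corollary}

\begin{proof}
Since $\Z_\chi$ is not divisible by any prime, the criterion is $\Z_\psi\in\cl(\Z_\chi)$. The first non-zero term of a witnessing series must be isomorphic to $\Z_\chi$, so $\chi\leq\psi$ almost everywhere. The quotient by this term is a torsion group with finite primary components, of order $p^{\psi(p)-\chi(p)}$ for almost all $p$. Each further factor has $p$-component of order at most $p^{\chi(p)}$ for almost all $p$, which gives the upper bound. Conversely, we may assume that the inequalities hold for all $p$, since finitely many changes do not affect the isomorphism type. Then the groups $\Z_{\min(\psi,j\chi)}$ $(j\geq1)$ give a finite series whose factors are images of $\Z_\chi$.
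\end{proof}

\section{Theorem \ref{huber}}

If (b) holds, then $\Ext(A,N)=0$ implies $\Ext(A,\Z^{(\omega)})=0$, and (a) follows from Huber's theorem \cite{Hu}. So suppose that (b) fails. By Stein's theorem \cite[\S19]{F}, a countable group is the direct sum of a free group and a group with zero dual. Hence $N^*=\Hom(N,\Z)$ is free of finite rank. Put $\N=\{N,\Z\}$. Every member of $\cl(\N)$ has a dual of finite rank, so $\Z^{(\omega)}\notin\cl(\N)$.

Use the model of Theorem \ref{real} for this $\N$. Let $V$ now denote the model in which the generic ladder group $A$ has just been added, and put
\[
H_i=\Hom(A,\Z)^{V[G_i]} .
\]

\begin{lemma}\label{nonew}
Every homomorphism $h:A\to\Z$ in a Cohen extension of $V[G_i]$ belongs to $H_i$.
\end{lemma}

\begin{proof}
Suppose that $h=\dot h[c]\notin V[G_i]$, where $c\in{}^\omega2$ is a Cohen real and $\dot h$ is forced to be a homomorphism from $A$ to $\Z$. No initial segment of $c$ decides all values of $\dot h$. So for each $k$ there is a finite modification $c_k$ of $c$ such that $c_k\res k=c\res k$ and $h_k=\dot h[c_k]\neq h$. Each single value $h(y)$ is decided by an initial segment of $c$, so $h_k(y)=h(y)$ for all large $k$. Thus $y\mapsto(h_k(y)-h(y):k\in\omega)$ maps $A$ into $\Z^{(\omega)}$. No coordinate of this map is zero, so its image is free of infinite rank. The map belongs to $V[G_i][c]$, contrary to Theorem \ref{images}.
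\end{proof}

A free group has no non-zero negligible subgroup. So $H_0=0$ by (I), and the chain of the $H_i$ is continuous by (II) and Lemma \ref{nonew}.

Consider a successor step, with kernel $N'$, and use the notation of section \ref{sthree}. The set $\Gamma$ depends only on $h$, because any two names for $h$ are forced to be equal by a member of $G^\alpha$ for large $\alpha$. If $h:A\to\Z^k$, then by (III.1) and (III.2) $\Gamma$ is the graph of a homomorphism $\Theta_h:N'\to\Z^k$. The definition of $\Gamma$ gives $\Theta_{f\circ h}=f\circ\Theta_h$ for every homomorphism $f:\Z^k\to\Z$. Taking $k=2$, we see that $h\mapsto\Theta_h$ is a homomorphism from $H_{i+1}$ to $\Hom(N',\Z)$. It vanishes on $H_i$. Conversely, if $\Theta_h=0$ then $U=0$, so $h$ lies in a Cohen extension of $V[G_i]$, and $h\in H_i$ by Lemma \ref{nonew}. Therefore $H_{i+1}/H_i$ embeds in $\Hom(N',\Z)$ and is free.

It follows that in the final model $A^*$ is free, and hence so is its subgroup $\bar A^*$. Since $\bar A$ is a Whitehead group, $\bar A^*$ maps onto $\Hom(\bar A,\Z/2\Z)$. The latter has cardinality $2^{\aleph_1}$, because the $x_\alpha$ are independent in $\bar A/2\bar A$ by (\ref{concat}). So $\bar A^{**}$ is a product of $2^{\aleph_1}$ copies of $\Z$, and is too large to be isomorphic to $\bar A$. As $\Ext(\bar A,N)=0$, this proves Theorem \ref{huber}. \qed

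\section{Change of coefficients in cohomology}\label{scoh}

By the Universal Coefficient Theorem,
\[
H^n(X;M)\cong\Hom(H_n(X),M)\oplus\Ext(H_{n-1}(X),M).
\]
For $n\geq2$ the two homology groups can be prescribed arbitrarily, using a wedge of Moore spaces. So Theorem \ref{main} tells us when the vanishing of a cohomology group passes from one coefficient group to another.

\begin{corollary}
Let $n\geq2$, let $N$ be a countable group, and let $M$ be any group. The following are equivalent:

(i) in every generic extension, every space $X$ with $H^n(X;N)=0$ satisfies $H^n(X;M)=0$;

(ii) condition (b) of Theorem \ref{main} holds, and every non-zero subgroup of $M$ has a non-zero homomorphism to $N$.
\end{corollary}

\begin{proof}
Statement (i) says that in every generic extension $N\Rightarrow M$, and $\Hom(A,N)=0$ implies $\Hom(A,M)=0$ for all $A$. The second clause of (ii) is clearly necessary for the latter implication. If that clause holds, then $M$ has a well-ordered descending chain of subgroups, continuous at limits and ending in $0$, whose factors embed in $N$. This chain proves the implication in every extension.
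\end{proof}

\begin{corollary}
Let $n\geq2$. The implication from $H^n(X;\Z)=0$ to $H^n(X;M)=0$ holds for all spaces in all generic extensions if and only if $M$ is free of finite rank.
\end{corollary}

\begin{proof}
Sufficiency is clear. A member $M$ of $\cl(\Z)$ has a dual of finite rank, so it is the direct sum of a free group of finite rank and a group with zero dual. By (ii) the second summand is $0$.
\end{proof}

Under V = L the implication in the last corollary holds for every free group $M$. So for free $M$ of infinite rank it is independent of ZFC.

\end{document}
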